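\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZD}{{\mathbb{Z}^d}}
\newcommand{\FD}{\mathbb{F}_3^d}
\newcommand{\htop}{h_{\mathit{top}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Peano paths and finite entropy for cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyerovitch \cite{Mey08} disproved a conjecture of Shereshevsky by
showing that every dimension $d$ admits a surjective $\ZD$ cellular
automaton (CA) whose topological entropy is positive and finite. His
argument depends on Kari's plane-filling tiles \cite{Kari94} and on
their extension to higher dimensions. We give a short, self-contained
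proof, in which these tiles are replaced by a tile set defined by a
single formula modulo $3$. All dimensions $d\ge2$ are treated at once,
and the automaton obtained is reversible.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A cellular automaton updates all the cells of a lattice simultaneously,
by one local rule. Its entropy measures how much new information per
time step can reach an observer who watches a finite window. In
dimension one this information has to enter through the two ends of the
window, so the entropy is finite. In higher dimensions a large window
has a large boundary. One might therefore guess that an automaton with
one channel bringing in information from infinity always has room for
infinitely many. The conjecture that the entropy is $0$ or $\infty$
whenever $d>1$ is attributed to Shereshevsky (see \cite{MW98}). It is
false, even for surjective automata:

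\begin{thm*}[Meyerovitch \cite{Mey08}]
In every dimension $d\ge1$, some surjective cellular automaton $T$ on a
full $\ZD$-shift satisfies $0<\htop(T)<\infty$.
\end{thm*}

Our purpose is to give a simple proof of this theorem. We keep the plan
of \cite{Mey08}: information travels along paths marked out by a fixed
layer of tiles, and each path is forced to take up a great deal of room.
The difficulty is to force this when the tiles are known to match only
along the path. In \cite{Mey08} this is done by Kari's tiles, which
carry several interacting layers of labels, and by a technical lemma
quoted from \cite{Kari94}.

Here a tile is a pair of vectors modulo $3$, and there is one matching
rule. If we keep every $3^d$-th point of a valid path and divide by $3$,
we obtain another valid path. Hence a path moves only a distance
$O(N^{1/d})$ in $N$ steps. The first $N$ observations in a window then
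depend on only $O(N)$ cells, which makes the entropy finite. No outside
result is used.

Section \ref{sec:background} fixes notation and describes earlier work.
In section \ref{sec:CA} we build the automaton and reduce the theorem to
two properties of a tile set. Section \ref{sec:tiles} defines the tiles
and proves these properties. Section \ref{sec:remarks} contains a few
remarks.

\section{\label{sec:background}Preliminaries and background}

\subsection{Cellular automata and entropy}
Let $A$ be a finite set. Points of $\ZD$ are called \emph{cells}, and
elements of $A^\ZD$ are called \emph{configurations}. A \emph{$\ZD$-CA}
is a map $T:A^\ZD\to A^\ZD$ which commutes with translations, and for
which $(Tx)_0$ depends on finitely many coordinates of $x$. It is
\emph{reversible} if it has an inverse which is a CA. In particular, a
reversible CA is surjective.

For finite $F\subset\ZD$, let $W(F,N,T)$ be the set of all sequences
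$\big((T^tx)|_F\big)_{0\le t<N}$ with $x\in A^\ZD$. The
\emph{topological entropy} of $T$ is
$$\htop(T)=\sup_F\lim_{N\to\infty}\frac1N\log|W(F,N,T)|.$$

\subsection{Lattice notation}
We write $n^{(i)}$ for the $i$-th coordinate of $n\in\ZD$, and $\|n\|$
for its maximum norm. The standard basis is $e_1,\ldots,e_d$, and
$\one=(1,\ldots,1)$. Put
$$U=\{-1,1\}^d,\qquad V=\{-1,0,1\}^d,\qquad V^*=V\setminus\{0\}.$$
The sign $\equiv$ denotes congruence modulo $3$, and $V$ is identified
with $\FD$. A \emph{unit cube} is a translate of $\{0,1\}^d$, and its
elements are its \emph{corners}. Let $R_i$ be the linear map which keeps
the $i$-th coordinate and changes the sign of all the others. The maps
$R_i$ are commuting involutions which preserve $U$.

\subsection{Earlier work on the entropy problem}
Shereshevsky \cite{Sher93} showed that forward expansive CA do not exist
when $d>1$. Morris and Ward \cite{MW98} confirmed the conjecture for
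linear CA, and Castronuovo, Dennunzio, Kari and Margara \cite{CDKM26}
recently did so for all group CA. Meyerovitch's counterexample is worked
out for $d=2$, and the details of the tiles for $d>2$ are omitted in
\cite{Mey08}. Jalonen and Kari \cite{JK20} obtained a reversible example
for $d=2$, again from Kari's tiles, answering Question 6.1 of
\cite{Mey08}. Hochman \cite{Hoch09} and Guillon and Zinoviadis
\cite{GZ12} determined which numbers are entropies of CA, with no
requirement of surjectivity. Barbieri and Bitar \cite{BB26} show that
every $\ZD$ carries a space-filling subshift of finite type. That
property concerns configurations which are valid everywhere, whereas we
have to control paths in arbitrary configurations.

Several ideas below are borrowed. Sending information along a locally
checked space-filling path is due to Kari \cite{Kari94}, and bounding
the entropy by the volume such a path occupies is due to Meyerovitch
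\cite{Mey08}. Turning back at a defect is the familiar ``conveyor belt''
device for making an automaton reversible. The path itself is Peano's
\cite{Peano}. Tiles which pass signals through so as to reproduce their
own rules at a larger scale are classical, see \cite{Rob71,DLS05}. Our
tiles record the last nonzero ternary digit of their position by means
of rules along lines. This was suggested by the $p$-adic Sudoku of
Greenfeld and Tao \cite{GT24}. The contribution of this paper is the
tile set \eqref{eq:colour} and its short analysis along a path.

\section{\label{sec:CA}Reversible $\ZD$ CA with finite nonzero entropy}

A set of \emph{turning tiles} is a finite set $S$, together with a list
of allowed patterns in $S^{\{0,1\}^d}$ and an \emph{axis}
$\iota(s)\in\{1,\ldots,d\}$ for each $s\in S$. Fix $x\in S^\ZD$. A unit
cube is \emph{valid} if $x$ shows an allowed pattern on it.

An \emph{arrow} is a pair $(n,v)\in\ZD\times U$, with \emph{tail} $n$
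and \emph{head} $n+v$. It is a main diagonal of exactly one unit cube,
which it is said to \emph{cross}. The arrow is \emph{valid} if this cube
is valid. A \emph{valid path} in $x$ is a finite or infinite sequence of
cells $p_t$, with \emph{steps} $v_t=p_{t+1}-p_t\in U$, such that every
arrow $(p_t,v_t)$ is valid and consecutive steps obey the \emph{turning
rule}
\begin{equation}\label{eq:turn}
v_t=R_{\iota(x_{p_t})}\,v_{t-1}.
\end{equation}
A valid path read backwards is again valid. Let $D(N)$ be the largest
distance between the endpoints of a valid path with at most $N$ steps,
over all $x\in S^\ZD$.

Define a map on arrows by
$$\phi_x(n,v)=\begin{cases}
(n+v,\,R_{\iota(x_{n+v})}v)&\text{if this arrow and $(n,v)$ are both valid,}\\
(n+v,\,-v)&\text{otherwise.}
\end{cases}$$
Our automaton has the alphabet $A=S\times\{0,1\}^U$. A configuration is
thus a pair $(x,y)$, where $x$ puts a tile on each cell and $y$ puts a
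bit on each arrow. Set
$$T_S(x,y)=(x,\,y\circ\phi_x).$$
Note that $T_S^t(x,y)=(x,y\circ\phi_x^t)$.

\begin{lem}\label{lem:reversible}
$T_S$ is a reversible CA.
\end{lem}
\begin{proof}
We have $\phi_x=\beta_x\circ\alpha$, where $\alpha(n,v)=(n+v,-v)$, and
$\beta_x$ exchanges $(n,v)$ with $(n,-R_{\iota(x_n)}v)$ when both are
valid and fixes all other arrows. Both maps are involutions given by
local, translation invariant rules. So $T_S$ is a CA, and the CA
$(x,y)\mapsto(x,y\circ\alpha\circ\beta_x)$ is its inverse.
\end{proof}

\begin{lem}\label{lem:lower}
If some $z\in S^\ZD$ has an unbounded valid path $p_0,p_1,\ldots$, then
$\htop(T_S)\ge\log2$.
\end{lem}
\begin{proof}
The arrows $(p_t,v_t)=\phi_z^t(p_0,v_0)$ are distinct, since a
repetition would make the path bounded. In $T_S^t(z,y)$ the arrow
$(p_0,v_0)$ carries the bit $y(p_t,v_t)$. These bits can be chosen
freely, so $|W(\{p_0\},N,T_S)|\ge2^N$.
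\end{proof}

\begin{lem}\label{lem:upper}
If $C\ge1$ and $D(N)\le CN^{1/d}$ for all $N\ge1$, then
$\htop(T_S)\le(2C)^d\log|A|$.
\end{lem}
\begin{proof}
We claim that for $0\le t<N$ the tail of $\phi_x^t(n,v)$ is within
distance $CN^{1/d}$ of $n$. If $(n,v)$ is not valid, $\phi_x$ just
exchanges it with its reverse. If it is valid, extend it in both
directions to a maximal valid path, with $p_0=n$ and $p_1=n+v$. The map
$\phi_x$ moves arrows along this path, one step at a time, and turns
them back at an end of the path. So the tail of $\phi_x^t(n,v)$ is some
$p_j$ with $|j|\le t$, and the claim follows.

To compute the image of an arrow under $\phi_x$, one only reads tiles
within distance $1$ of the tail of that image. Hence the states of the
cells in $F=[-r,r]^d$ at times $0,\ldots,N-1$ are determined by the
initial states of the cells of norm at most $r+CN^{1/d}+1$. This gives
$$\log|W(F,N,T_S)|\le\big(2r+2CN^{1/d}+3\big)^d\log|A|.$$
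Dividing by $N$ and letting $N\to\infty$ gives the stated bound, for
every $r$.
\end{proof}

For each $d\ge2$, the next section provides turning tiles which satisfy
the hypotheses of both lemmas, with $C=9$. This yields Meyerovitch's
theorem, in the following stronger form:

\begin{thm}\label{thm:main}
For every $d\ge1$ there is a reversible, and hence surjective, $\ZD$-CA
$T$ with $0<\htop(T)<\infty$.
\end{thm}
\begin{proof}
For $d=1$ take the shift on $\{0,1\}^\ZZ$. For $d\ge2$ let $S$ be the
tile set of subsection \ref{subsec:tiles}. The CA $T_S$ is reversible by
lemma \ref{lem:reversible}. Its entropy is positive by lemmas
\ref{lem:lower} and \ref{lem:exists}, and finite by lemmas
\ref{lem:upper} and \ref{lem:slow}.
\end{proof}

\section{\label{sec:tiles}Ternary tiles and Peano space filling paths}

Throughout this section $d\ge2$. We first express Peano's path by a
turning rule, then define the tiles, and finally estimate how far a
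valid path can travel.

\subsection{Peano space filling paths}
For a vector $q\not\equiv0$, its \emph{index} $\ind(q)$ is the least $i$
with $q^{(i)}\not\equiv0$. A \emph{block} is a set $3n+\{0,1,2,3\}^d$
with $n\in\ZD$. Each unit cube lies in exactly one block.

\begin{lem}\label{lem:peano}
Start at $0$ with a step $v\in U$. On arriving at a cell $q\not\equiv0$,
obtain the next step by applying $R_{\ind(q)}$ to the previous one. This
path first returns to $3\ZD$ after exactly $3^d$ steps. It is then at
$3v$, its last step is $v$, and it has crossed every unit cube of the
block with opposite corners $0$ and $3v$.
\end{lem}

For example, when $d=2$ and $v=\one$ the path is
$$(0,0),(1,1),(2,0),(3,1),(2,2),(1,1),(0,2),(1,3),(2,2),(3,3).$$

\begin{proof}
Changing signs of coordinates preserves indices and commutes with every
$R_i$, so we may assume $v=\one$. For $0\le k\le d$ let
$B_k=[0,3]^k\times[0,1]^{d-k}$, and let $u_k$ be its corner opposite to
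$0$. We show by induction that the first $3^k$ steps form a path $P_k$
from $0$ to $u_k$ which begins and ends with the step $\one$, crosses
every unit cube of $B_k$, and has index at most $k$ at all intermediate
cells. The case $k=0$ is trivial, and the case $k=d$ is the lemma.

For $k<d$ put $g(q)=u_k+R_{k+1}q$. Then $gB_k=B_k+e_{k+1}$, and $g^2$ is
the translation by $2e_{k+1}$. On each of the first $k$ coordinates $g$
acts by $\xi\mapsto3-\xi$, so it preserves the index of every
intermediate cell of $P_k$. Thus $gP_k$ and $g^2P_k$ also obey the rule.
The paths $P_k$, $gP_k$, $g^2P_k$ join at $u_k$ and at $2e_{k+1}$. Both
cells have index $k+1$, and the step changes there from $\one$ to
$R_{k+1}\one$ and back, as the rule requires. The concatenation is
therefore $P_{k+1}$. It ends at $u_k+2e_{k+1}=u_{k+1}$ and has the
required properties.
\end{proof}

\subsection{\label{subsec:tiles}Description of the tiles}
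Let $S=V^*\times V$. We call $a$ the \emph{address} of the tile $(a,b)$,
and $b$ its \emph{message}. Its axis is $\iota(a,b)=\ind(a)$. In each
direction $w\in V^*$ the tile shows a \emph{colour} in $\FD$:
\begin{equation}\label{eq:colour}
\chi_w(a,b)=\begin{cases}
b&\text{if }w=\pm a,\\
a-w&\text{otherwise.}
\end{cases}
\end{equation}
The cells $n$ and $n+w$ \emph{match} in $x\in S^\ZD$ if
$\chi_w(x_n)=\chi_{-w}(x_{n+w})$. A unit cube is valid if every two of
its corners match. There are no other rules.

One should think of the address as the position of the tile modulo $3$.
Since $-1=\frac12$ in $\mathbb{F}_3$, the colour $a-w$ is then the
midpoint between the tile and its neighbour. In the two directions
$\pm a$, which lead to points of $3\ZD$, the tile merely passes a
message through.

\begin{lem}\label{lem:exists}
Some $z\in S^\ZD$ has an unbounded valid path $p_0,p_1,\ldots$.
\end{lem}
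\begin{proof}
Each $m\ne0$ is uniquely of the form $3n+w$ with $w\in V$, and then
$\|n\|<\|m\|$. So we may choose $z_0$ arbitrarily and define recursively
$$z_{3n}=z_n,\qquad z_{3n+w}=\big(w,\chi_w(z_n)\big)\quad(w\in V^*).$$
We check that $m$ and $m+w$ match for all $m\in\ZD$ and $w\in V^*$, by
induction on $\|m\|+\|m+w\|$. The two colours to be compared are as
follows.
\begin{itemize}
\item If $m\not\equiv0,\pm w$, they are $m-w$ and $m+2w$, which are
equal in $\FD$.
\item If $m=3n$, both are $\chi_w(z_n)$. The case $m\equiv-w$ is the
same with the two cells exchanged.
\item If $m=3n+w$, then $m+w=3(n+w)-w$. The colours are $\chi_w(z_n)$
and $\chi_{-w}(z_{n+w})$, which are equal by induction.
\end{itemize}

All unit cubes are therefore valid, and \eqref{eq:turn} defines an
infinite valid path with $p_0=0$ and $v_0=\one$. Suppose that at time
$3^dt$ this path leaves $3p_t$ by the step $v_t$, as it does for $t=0$.
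Every cell outside $3\ZD$ has its residue as its address, so lemma
\ref{lem:peano} applies: $3^d$ steps later the path enters $3p_{t+1}$ by
the step $v_t$. The tile there is $z_{p_{t+1}}$, so the next step is
$v_{t+1}$. By induction $p_{3^dt}=3p_t$ for all $t$, and so
$p_{3^{dk}}=3^k\one$ for all $k$.
\end{proof}

\subsection{Bounding the displacement of valid paths}
Now let $x\in S^\ZD$ be arbitrary. Write $a(n)$ for the address of
$x_n$, and put $c(n)=n-a(n)\in\FD$. Call $o\in\FD$ an \emph{origin} for
a unit cube if $c(n)=o$ at every corner $n\not\equiv o$.

\begin{lem}\label{lem:cube}
Every valid unit cube has an origin.
\end{lem}
\begin{proof}
Regard the corners as points of $\FD$. They are distinct, and no three
are collinear, because a line takes all three values in some coordinate.
Say that a corner $m$ \emph{points at} a corner $n$, written $m\to n$,
if $a(m)=\pm(n-m)$. In this case $c(m)$ lies on the line $mn$. Each
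corner points at no more than one corner. If neither of the corners $m$
and $n=m+w$ points at the other, their matching reads
$a(m)-w\equiv a(n)+w$, that is, $a(n)\equiv a(m)+w$. Thus
\begin{equation}\label{eq:agree}
c(m)=c(n)\quad\text{unless $m\to n$ or $n\to m$.}
\end{equation}

Suppose first that two corners $m,n$ point at the same corner $u$. By
\eqref{eq:agree}, $c(m)=c(n)$. This point lies on the distinct lines
$mu$ and $nu$, so it is $u$. A corner $q\notin\{m,n,u\}$ is pointed at
by neither of $m,n$ and points at no more than one of them, so $c(q)=u$
as well. Hence $u$ is an origin.

Suppose now that no corner is pointed at twice. We show that $c$ is
constant on the cube, so that its value is an origin. If not, there are
corners $m\to n$ with $c(m)\ne c(n)$. For any other corner $q$, the
value $c(q)$ differs from $c(m)$ or from $c(n)$, so \eqref{eq:agree}
forces $q\to m$ or $n\to q$. Each of these holds for at most one $q$.
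Hence $d=2$, and the four corners form a chain $l\to m\to n\to u$. By
\eqref{eq:agree}, $c(l)=c(n)$ and $c(u)=c(m)$. These two values differ,
so $u\to l$. Now the lines $lm$ and $nu$ meet at $c(n)$, and the lines
$mn$ and $ul$ meet at $c(m)$. But at least one of these two pairs comes
from opposite sides of the square, and such lines are disjoint. This is
a contradiction.
\end{proof}

\begin{lem}\label{lem:origin}
The unit cubes crossed by a valid path have a common origin.
\end{lem}
\begin{proof}
Let $o$ and $o'$ be origins for the cubes crossed just before and just
after a cell $p$ of the path. It suffices to show that $o=o'$. This is
clear if $o\equiv p\equiv o'$, so by symmetry assume $p\not\equiv o$.
Then $a(p)\equiv p-o$, and for $i=\ind(a(p))$ we get
$p^{(i)}\not\equiv o^{(i)}$. By \eqref{eq:turn} the two cubes share a
face in the hyperplane $n^{(i)}=p^{(i)}$. This face has $2^{d-1}\ge2$
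corners. None of them is congruent to $o$, and at most one is congruent
to $o'$. So one of them satisfies $o=c(n)=o'$.
\end{proof}

\begin{lem}\label{lem:slow}
$D(N)\le9N^{1/d}$ for all $N\ge1$.
\end{lem}
\begin{proof}
We prove that
\begin{equation}\label{eq:recursion}
D(N)\le3D\big(\lfloor N/3^d\rfloor\big)+6.
\end{equation}
Since $D(0)=0$, induction on $k$ then gives $D(N)\le3^{k+1}-3$ for
$N<3^{dk}$. The lemma follows by choosing $k$ with
$3^{d(k-1)}\le N<3^{dk}$.

Take a valid path in $x$ with at most $N$ steps. By lemma
\ref{lem:origin}, after translating $x$ and the path we may assume that
$a(n)\equiv n$ for every corner $n\not\equiv0$ of a crossed cube. When
the path turns at a cell $p\not\equiv0$, it passes to an adjacent cube
through the hyperplane $n^{(i)}=p^{(i)}$, where $i=\ind(p)$. As
$p^{(i)}\not\equiv0$, both cubes lie in the same block. So if we cut the
path at its visits to $3\ZD$, each piece stays in one block, and its
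endpoints are at distance at most $3$.

If there are no such visits, we are done. Otherwise let them be
$3p'_0,\ldots,3p'_M$, in order. By lemma \ref{lem:peano}, the piece from
$3p'_j$ to $3p'_{j+1}$ has $3^d$ steps, begins and ends with the step
$p'_{j+1}-p'_j$, and crosses every unit cube of its block. In particular
$M\le N/3^d$, and all these unit cubes are valid.

We claim that $p'_0,\ldots,p'_M$ is a valid path in the configuration
$x'_n=x_{3n}$. It obeys \eqref{eq:turn}, because its steps into and out
of $p'_j$ equal the original steps into and out of $3p'_j$, and the tile
is the same. Let $n$ and $n+w$ be corners of a cube which it crosses.
The cells
$$3n,\qquad 3n+w,\qquad 3n+2w,\qquad 3n+3w$$
lie in the corresponding block. Any two consecutive ones are corners of
a unit cube of that block, so they match. The two middle cells have
addresses $w$ and $-w$, so by \eqref{eq:colour} each of them shows the
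same colour in direction $w$ as in direction $-w$. Therefore
$\chi_w(x_{3n})=\chi_{-w}(x_{3n+3w})$. This says that $n$ and $n+w$
match in $x'$, and proves the claim.

It follows that $\|3p'_M-3p'_0\|\le3D(\lfloor N/3^d\rfloor)$. The pieces
before the first visit and after the last visit add at most $3$ each,
which gives \eqref{eq:recursion}.
\end{proof}

The proof of theorem \ref{thm:main} is now complete.

\section{\label{sec:remarks}Concluding remarks and questions}

The exponent $1/d$ is the only one for which this argument can work. If
the iterates $T^N$ of a $\ZD$-CA have radius $o(N^{1/d})$, the count in
lemma \ref{lem:upper} gives entropy zero, while for a larger exponent it
gives no finite bound.

The rescaling in lemma \ref{lem:slow} can be repeated $k$ times on any
sufficiently long valid path, and a single step of the resulting path
corresponds to a traversal of a whole cube of side $3^k$. So an infinite
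valid path crosses all the unit cubes of arbitrarily large cubes,
whatever the tiles elsewhere. This is the counterpart, in every
dimension $d\ge2$, of Kari's plane-filling property.

Our estimates give $\log2\le\htop(T_S)\le18^d\log|A|$, where
$|A|=(3^d-1)\,3^d\,2^{2^d}$. We have not tried to optimize them.

\begin{question}
What is the exact value of $\htop(T_S)$, as a function of $d$?
\end{question}

\end{document}
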